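\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\def \re {\operatorname{Re}}
\def \im {\operatorname{Im}}
\newcommand{\St}{\widetilde{\mathfrak{S}}_y}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The singular series tail beyond the square root]{The Mean Square of the Singular Series Tail Beyond the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove an asymptotic formula, with a power saving, for the mean square over $k\le N$ of the tail $q>y$ of the prime-pair singular series. It holds with or without a weight, uniformly for $y$ up to any fixed power of $N$. Earlier formulas required $y\le\sqrt N$.
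\end{abstract}

\maketitle

\section{Introduction and statement of results}

The conjectures of Hardy and Littlewood \cite{HL} on prime pairs with difference $k$, and on representations of $k$ as a sum of two primes, share an arithmetic factor. This is the singular series
\begin{equation}\label{sing}
\mathfrak S(k)=\sum_{q=1}^\infty\frac{\mu(q)^2}{\phi(q)^2}c_q(k),\qquad\text{where}\quad c_q(k)=\sum_{d\mid(q,k)}d\,\mu\Big(\frac qd\Big)
\end{equation}
is the Ramanujan sum. The circle method supplies only the terms up to some level $y$, and one is left to control the tail
\[ \St(k)=\sum_{q>y}\frac{\mu(q)^2}{\phi(q)^2}c_q(k). \]
For a fixed integer $m\ge0$ and real $N,y\ge1$ we put
\[ S_m(N,y)=\sum_{k\le N}\Big(1-\frac kN\Big)^{m}\St(k)^2,\qquad \T(y)=\sum_{q>y}\frac{\mu(q)^2}{\phi(q)^3}, \]
so that $S_0$ is the unweighted sum. By Lemma \ref{L:conv} below,\footnote{The factor $\frac12$ is missing from (1.13) of \cite{GZN}, although it follows from (2.9) there. We quote the arXiv version of that paper.}
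\begin{equation}\label{Tasy}
\T(y)=\frac{\A}{2y^2}+O(y^{-\frac52+\epsilon}),\qquad \A=\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{p^2}{(p-1)^3}\Big).
\end{equation}

A pointwise bound for the tail was given by Montgomery and Vaughan \cite{MV73}, and Goldston \cite{Go} showed that $S_0(N,y)\ll Ny^{-2}\log N$. Goldston, Ziegler Hunts and Ngotiaoco \cite{GZN} proved that $S_0(N,y)\sim N\T(y)$ when $y=o(\sqrt N)$. Their main theorem states that, for $1\le y\le\sqrt N$,
\begin{equation}\label{GZN}
S_2(N,y)=\frac{N\T(y)}3-\frac14\Big(\log\frac N{y^2}\Big)^2+B_2\log\frac N{y^2}+O\Big(1+\frac{\log 2N}{\sqrt y}\Big),
\end{equation}
where we write
\[ B_m=\frac12\bigg(\sum_{j\le m}\frac1j-\log2\pi+\sum_p\frac{(p-2)\log p}{p(p-1)^2}\bigg). \]
This was applied in \cite{CHHL} to the error term in the prime pair conjecture. At $y\asymp\sqrt N$ formula \eqref{GZN} is only an upper bound, and the range $\sqrt N\le y\le N$ was left open in \cite{GZN}.

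Our first theorem covers this range. Two new terms appear, one at $y\asymp\sqrt N$ and one at $y\asymp N$. To describe them let
\[ G_m(w)=\frac{m!}{w(w+1)\cdots(w+m)},\qquad P(w)=\prod_p\bigg(1-\frac{p^w-1}{p^2}\Big(1-\frac{p^w}{(p-1)^2}\Big)\bigg), \]
and for $z>0$ let
\begin{equation}\label{Phi}
\Phi_m(z)=\frac1{2\pi i}\int_{(\frac12)}\zeta(w)P(w)G_m(w)z^w\frac{dw}{w^2}.
\end{equation}
A second continuous function $\Psi_m(x)$ is defined by the absolutely convergent double integral \eqref{Psi}, and we set $\Psi_m^*(x)=\Psi_m(x)+\A/(2m+2)$. We will see in \S2 that, for a constant $C_m$,
\begin{align}
\Phi_m(z)&=-\frac14(\log z)^2+B_m\log z+C_m+\frac{mP(-1)}{12z}+O(z^{-\frac54})&&(z\ge1),\label{Phibig}\\
\Phi_m(z)&\ll z\exp\big(-c\sqrt{|\log z|}\,\big)&&(z>0),\label{Phismall}\\
\Psi_m(x)&\ll x^{1-\epsilon}&&(x\le1),\label{Psismall}\\
\Psi_m^*(x)&\ll\exp\big(-c\sqrt{\log x}\,\big)&&(x\ge1).\label{Psibig}
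\end{align}

\begin{theorem}\label{T1} For $m\ge0$, $N\ge1$ and $y\ge1$,
\begin{equation}\label{main}\begin{split}
S_m(N,y)=\frac{N\T(y)}{m+1}&+\Phi_m\Big(\frac N{y^2}\Big)+\frac N{y^2}\Psi_m\Big(\frac yN\Big)\\
&+O\bigg((Ny)^\epsilon\Big(\frac{\min(1,N/y^2)}{\sqrt y}+\frac{\sqrt N}{y^2}\Big)\bigg).
\end{split}\end{equation}
\end{theorem}

Throughout $1\le y\le N$ the error is $O(N^{\frac34+\epsilon}y^{-2})$. Theorem \ref{T5} in \S4 reduces it to $O(N^{\frac12+\epsilon}y^{-2})$, at the price of a longer main term.

\begin{corollary}\label{C1} For large $N$ and $1\le y\le N$ we have
\begin{equation}\label{order} \sum_{k\le N}\St(k)^2\asymp\frac N{y^2} \end{equation}
and
\begin{equation}\label{simple}
\sum_{k\le N}\St(k)^2=N\T(y)\Big(1+O\Big(e^{-c\sqrt{|\log(N/y^2)|}}+(y/N)^{1-\epsilon}\Big)\Big).
\end{equation}
For all $y\ge N\ge1$ we have
\begin{equation}\label{upper} \sum_{k\le N}\St(k)^2\ll\frac N{y^2}\,e^{-c\sqrt{\log(y/N)}}. \end{equation}
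\end{corollary}

Thus the logarithm in Goldston's bound can always be removed. Moreover $S_0(N,y)\sim N\T(y)$ whenever $y=o(N)$ and $|\log(N/y^2)|\to\infty$, and neither condition can be dropped. Indeed, for $y=\lambda\sqrt N$ the ratio $S_0/(N\T)$ tends to $1+2\lambda^2\Phi_0(\lambda^{-2})/\A$, which is less than $1$ for small $\lambda$. For $y=\lambda N$ it tends to $2\Psi_0^*(\lambda)/\A$, which is less than $1$ for large $\lambda$.

The next two theorems improve \eqref{GZN} within its own range. Let
\[ R(y)=\sum_{q\le y}\frac{\mu(q)^2}{\phi(q)}-\log y-\gamma-\sum_p\frac{\log p}{p(p-1)}. \]
Hildebrand \cite[Hilfssatz 2]{Hi} proved that $R(y)\ll y^{-1/2}$.

\begin{theorem}\label{T2} For $m\ge1$ and $1\le y\le\sqrt N$,
\[ S_m(N,y)=\frac{N\T(y)}{m+1}+\Phi_m\Big(\frac N{y^2}\Big)+R(y)\log N+O(y^{-\frac12+\epsilon}). \]
\end{theorem}

By \eqref{Phibig} this contains \eqref{GZN}, and it identifies both error terms there. It is remarked in \cite{GZN} that the $O(1)$ in \eqref{GZN} can be replaced by a constant plus $O(y^{-1/2+\epsilon})$. We see that this is so for $y\le N^{2/5}$, but that for larger powers of $N$ the positive term $P(-1)y^2/(6N)$ must also be included.

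The weight can be removed altogether.

\begin{theorem}\label{T3} For $N\ge3$ and $1\le y\le\sqrt N$ we have, with $\LL=\log N$,
\[ \sum_{k\le N}\St(k)^2=N\T(y)+\Phi_0\Big(\frac N{y^2}\Big)+O\Big(\min\Big(\LL^{\frac43}(\log\LL)^{\frac23},\ \LL^3e^{-c(\log y)^3/\LL^2}\Big)\Big). \]
\end{theorem}

The error here is $o(1)$ as soon as $y\ge\exp(\LL^{2/3+\epsilon})$.

When $y/N$ is large, the first and third terms of \eqref{main} nearly cancel. What remains depends on the supremum $\Theta$ of the real parts of the zeros of $\zeta(s)$.

\begin{theorem}\label{T4} For $m\ge0$ and $y\ge N\ge1$,
\begin{equation}\label{large}
S_m(N,y)=\frac N{y^2}\Psi_m^*\Big(\frac yN\Big)+\Phi_m\Big(\frac N{y^2}\Big)+O\bigg(\frac{\sqrt N}{y^2}\Big(\frac Ny\Big)^{2-2\Theta}y^\epsilon\bigg).
\end{equation}
If $A>1$ is fixed, $N\ge N_0(A,\epsilon)$ and $N\le y\le N^A$, then
\begin{equation}\label{twosided}
\frac N{y^2}\Big(\frac Ny\Big)^{2-2\Theta+\epsilon}\ll S_m(N,y)\ll\frac N{y^2}\Big(\frac Ny\Big)^{2-2\Theta-\epsilon}.
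\end{equation}
In this range, therefore, \eqref{large} has relative error $O(N^{-1/2+\epsilon})$.
\end{theorem}

In particular, for any one fixed $A>1$, the Riemann Hypothesis is equivalent to $S_0(N,N^A)\ll N^{2-3A+\epsilon}$. The bound $\Theta\le\frac78$ is announced in \cite{OAI}, and a proof of the Riemann Hypothesis in \cite{RH}. We use neither, and all our results hold whatever the value of $\Theta$. We do not claim that our error terms are best possible. When $y$ exceeds every fixed power of $N$ we obtain only upper bounds.

The closest earlier method is that of Chan and Kumchev \cite{CK}, who evaluated $\sum_{k\le N}(\sum_{q\le y}c_q(k))^2$ asymptotically for large $y\le N(\log N)^{-21}$. We take from them the use of a triple Perron integral with four poles, and $\Phi_m$ is the analogue of the function they found at $y\asymp\sqrt N$. A smoothed form of their sum is studied on the Riemann Hypothesis in \cite{HZ}; see also \cite{BDT} for truncated M\"obius divisor sums. In \cite{CK,HZ} the fourth pole is treated as an error term. Keeping it is what allows us to reach and pass $y=N$. The use of Vinogradov's estimate in Theorem \ref{T3} follows Walfisz \cite{Wa} (compare \cite{Su}). The lower bound in \eqref{twosided} uses a kernel which cancels all zeros but one, a device found in the work of Pintz \cite{Pi}.

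{\it Notation.} We write $\br{s}=2+|\im s|$, $e(t)=e^{2\pi it}$ and $\psi(t)=\{t\}-\frac12$, and $\tau(n)$ is the number of divisors of $n$. The integral $\int_{(\sigma)}$ is taken upwards along the line with real part $\sigma$. The letter $c$ is a positive constant, not always the same. The number $\eta>0$ is fixed and sufficiently small in terms of $\epsilon$, $A$ and $\Theta$. Implied constants may depend on $m,\epsilon,\eta,A$ and the lines of integration, except that an exponent $O(\eta)$ has an absolute constant.

\section{Lemmas}

\begin{lemma}\label{L:zeta} Let $s=\sigma+it$ with $\sigma$ bounded.
\begin{enumerate}
\item[(i)] For $|s-1|\gg1$ we have $\zeta(s)\ll\br s^{\kappa+\epsilon}$, where $\kappa=\frac12-\sigma$ for $\sigma\le0$, $\kappa=\frac12(1-\sigma)$ for $0<\sigma<\frac12$, and $\kappa=\max(0,\frac13(1-\sigma))$ for $\sigma\ge\frac12$.
\item[(ii)] If $\sigma\ge\frac12$ and $\sigma\ne1$, then $\int_{-\infty}^\infty|\zeta(s)|^4\br s^{-1-\eta}\,dt<\infty$.
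\item[(iii)] For $\sigma\ge1-c/\log\br s$ we have $\zeta(s)-\frac1{s-1}\ll\log\br s$ and $1/\zeta(s)\ll\min(|s-1|,\log\br s)$.
\item[(iv)] For $\sigma\ge\Theta+\eta$ we have $1/\zeta(s)\ll\br s^\epsilon$.
\end{enumerate}
\end{lemma}

\noindent For (i) and (ii) see Chapters 5 and 7 of \cite{Ti}, and for (iii) see Chapters 1 and 6 of \cite{MV}. Part (iv) is trivial if $\Theta=1$. Otherwise it is Littlewood's argument \cite[\S14.2]{Ti} with $\Theta$ in place of $\frac12$.

\begin{lemma}\label{L:int} {\rm(i)} Let $s_1,\dots,s_n$ run over fixed vertical lines. Let each of $L_1,\dots,L_j$, where $j\le4$, be a real constant plus the sum of a non-empty subset of these variables, with $\re L_i\ge\frac12$ and $\re L_i\ne1$. Then $\prod_i|\zeta(L_i)|\prod_l\br{s_l}^{-1-\eta}$ is integrable.

{\rm(ii)} If $0<a_1,a_2,a_3<1$ and $a_1+a_2+a_3>2$, then $\br u^{-a_1}\br v^{-a_2}\br{u+v}^{-a_3}$ is integrable over any pair of vertical lines.
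\end{lemma}

\begin{proof} The convolution of $(2+|t|)^{-1-\eta}$ with itself is $O((2+|t|)^{-1-\eta})$. Hence $|\zeta(L_i)|^4\prod_l\br{s_l}^{-1-\eta}$ is integrable by Lemma \ref{L:zeta}(ii), and H\"older's inequality gives (i). For (ii) use $\int\br u^{-a_1}\br{s-u}^{-a_2}|du|\ll\br s^{1-a_1-a_2}$.
\end{proof}

Put $a_p=p^2/(p-1)^2$, and for $\re u>0$ let
\[ D_u(k)=\sum_{q=1}^\infty\frac{\mu(q)^2}{\phi(q)^2}c_q(k)q^{1-u}=\prod_{p\nmid k}\Big(1-\frac{a_p}{p^{1+u}}\Big)\prod_{p\mid k}\Big(1+\frac{(p-1)a_p}{p^{1+u}}\Big). \]
For $\re u>-\frac12$ the Euler factors of $\zeta(1+u)D_u(k)$ are $1+O(p^{-3/2})$ if $p\nmid k$ and $O(p^{1/2})$ if $p\mid k$. So this function is holomorphic and $O(k)$ there.

Let $\mathcal R$ be the set of $(u,v,w)$ for which the five numbers
\begin{equation}\label{five} w+u,\quad w+v,\quad w+u+v,\quad 1+u,\quad 1+v \end{equation}
have real part greater than $\frac12$. Let $x_1,\dots,x_5$ be the values of $p^{-s}$ at these five numbers, in order, and define
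\begin{gather*}
E_p=(1-a_px_4)(1-a_px_5)+a_p(x_1+x_2)+a_p^2\Big(1-\frac2p\Big)x_3,\\
H(u,v,w)=\prod_pE_p\,\frac{(1-x_1)(1-x_2)(1-x_3)}{(1-x_4)(1-x_5)}.
\end{gather*}
Finally, for $\re w<1$ put $e_p(w)=(p^w-1)/(p^2-p)$ and
\begin{equation}\label{rq}
r_q(w)=\prod_{p\nmid q}\big(1-e_p(w)\big)\prod_{p\mid q}\big((p-1)p^{-w}+e_p(w)\big).
\end{equation}

\begin{lemma}\label{L:euler} The function $H$ is symmetric in $u,v$ and holomorphic in $\mathcal R$. It is bounded when the numbers \eqref{five} have real part at least $\frac12+\eta$. For $\re u,\re v>\Theta-1$ and $\re w\ge4$,
\begin{equation}\label{Z}\begin{split}
\mathcal Z(u,v,w)&:=\sum_{k=1}^\infty\frac{D_u(k)D_v(k)}{k^w}\\
&=\frac{\zeta(w)\zeta(w+u)\zeta(w+v)\zeta(w+u+v)}{\zeta(1+u)\zeta(1+v)}H(u,v,w).
\end{split}\end{equation}
In $\mathcal R$ we have
\begin{equation}\label{special} H(u,-u,1)=\A,\qquad H(1-w,1-w,w)=\zeta(2-w)P(w), \end{equation}
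the latter continuing $P$ meromorphically to $\re w<\frac32$. Also
\begin{align}
\zeta(1+u+v)H(u,v,1)&=\sum_q\frac{\mu(q)^2}{\phi(q)^3}q^{2-u-v},\label{diag}\\
\frac{\zeta(s)}{\zeta(2-w)}H(1-w,s-w,w)&=\sum_q\frac{\mu(q)^2}{\phi(q)^2}r_q(w)q^{1+w-s},\label{side}
\end{align}
the first for $\re(u+v)>0$, and the second for $\re s>1$ and $0\le\re w<1$.
\end{lemma}

\begin{proof} If all $|x_j|\le p^{-1/2-\eta}$, then $E_p=1+x_1+x_2+x_3-x_4-x_5+O(p^{-1-2\eta})$. The factors of $H$ are then $1+O(p^{-1-2\eta})$, which gives the first assertions.

Let $X$ and $Y$ be the factors at $p$ of $D_u(k)D_v(k)$ for $p\nmid k$ and for $p\mid k$ respectively. Then $Y-X=pa_p(x_4+x_5)+p(p-2)a_p^2x_4x_5$, so that
\[ X+Y\frac{p^{-w}}{1-p^{-w}}=\frac{X+(Y-X)p^{-w}}{1-p^{-w}}=\frac{E_p}{1-p^{-w}}. \]
This proves \eqref{Z} for $\re u,\re v>0$, and analytic continuation does the rest.

If $w=1$, then $x_1=x_4$, $x_2=x_5$ and $E_p=1+p^{2-u-v}/(p-1)^3$. This gives \eqref{diag} and the first formula in \eqref{special}. If $u=1-w$ and $v=s-w$, then $x_1=1/p$, $x_3=x_5$ and
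\[ \Big(1-\frac1p\Big)E_p=1-e_p(w)+\big((p-1)p^{-w}+e_p(w)\big)\frac{p^{1+w-s}}{(p-1)^2}, \]
which gives \eqref{side}. On putting $s=1$ and multiplying by $1-1/p$ we obtain the Euler factor of $P(w)$, and hence the second formula in \eqref{special}.
\end{proof}

\begin{lemma}\label{L:Phi} Formulas \eqref{Phibig} and \eqref{Phismall} hold. For fixed $0<\alpha<2-\Theta$ and all $z>0$, both $\Phi_m(z)$ and $z\Phi_m'(z)$ are $O(z^\alpha)$. Moreover
\begin{equation}\label{Phider} z\Phi_m'(z)=-\tfrac12\log z+O(1)\quad(z\ge\tfrac14),\qquad (z\Phi_1(z))'=\Phi_0(z). \end{equation}
\end{lemma}

\begin{proof} By \eqref{special}, $\zeta(w)P(w)$ is holomorphic for $\re w<2-\Theta$, and also at $w=1$. By Lemma \ref{L:zeta} we may move the line in \eqref{Phi} to $\re w=\alpha$ and differentiate once under the integral. This gives the bounds $O(z^\alpha)$. Since $(w+1)G_1(w)=G_0(w)$, it also gives the second part of \eqref{Phider}.

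The function $h(w)=\zeta(w)P(w)wG_m(w)$ has $h(0)=-\frac12$ and $h'(0)=B_m$, because $\zeta'(0)/\zeta(0)=\log2\pi$ and $P'(0)=-\sum_p\frac{(p-2)\log p}{p(p-1)^2}$. Also $\zeta(-1)=-\frac1{12}$, and $G_m$ has residue $-m$ at $-1$. Moving the line to $\re w=-\frac54$ therefore gives \eqref{Phibig}, with $C_m=\frac12h''(0)$. Moving the differentiated integral to $\re w=-\frac14$ gives the first part of \eqref{Phider}.

For $z\ge1$, \eqref{Phismall} follows from $\Phi_m(z)\ll z^{1/2}$. For $z<1$ we move to the curve $\re w=1+c/\log\br w$. There $\zeta(w)P(w)\ll\log^2\br w$ and $|z^w|\br w^{-1/2}\le z\exp(-\sqrt{2c|\log z|})$.
\end{proof}

We now define
\begin{gather}
F(u,v)=\frac{\zeta(1-u-v)\zeta(1-u)\zeta(1-v)}{\zeta(1+u)\zeta(1+v)}H(u,v,1-u-v),\notag\\
\Psi_m(x)=\frac1{(2\pi i)^2}\int_{(\frac14)}\int_{(\frac14)}F(u,v)\frac{G_m(1-u-v)}{(1-u)(1-v)}x^{u+v}\,du\,dv.\label{Psi}
\end{gather}
Note that $(u,v,1-u-v)\in\mathcal R$ whenever $|\re u|,|\re v|<\frac12$.

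\begin{lemma}\label{L:Psi} On any lines $0<\re u,\re v<\frac12$ the integral \eqref{Psi} converges absolutely to $\Psi_m(x)$. If $\Theta<1$, then on any lines $\Theta-1<\re u,\re v<0$ it converges absolutely to $\Psi_m^*(x)$. The bounds \eqref{Psismall} and \eqref{Psibig} hold.
\end{lemma}

\begin{proof} On all these lines the integrand is, by Lemma \ref{L:zeta},
\begin{equation}\label{major} \ll x^{\re(u+v)}\br u^{-\frac56+\epsilon}\br v^{-\frac56+\epsilon}\br{u+v}^{-\frac12+\epsilon}, \end{equation}
which is integrable by Lemma \ref{L:int}(ii). Cauchy's theorem gives the first assertion, and taking both lines near $\frac12$ gives \eqref{Psismall}.

Since $\zeta(1-u)/\zeta(1+u)$ is regular on $\re u=0$, we may move $u$ to that line. We then move $v$ to the left, across the simple pole at $v=-u$. By \eqref{special} this pole contributes
\[ -\A\,G_m(1)\frac1{2\pi i}\int_{(0)}\frac{du}{1-u^2}=-\frac{\A}{2(m+1)}, \]
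so the remaining integral is $\Psi_m^*(x)$. If $\Theta<1$ we may now move $u$ to the left as well, which proves the second assertion.

In any case we may keep $\re u=0$ and put $v$ on the curve $\re v=-c/\log\br v$. There $F(u,v)\ll(\br u\br v)^\epsilon$, and $|x^v|\br v^{-1/2}\le\exp(-\sqrt{2c\log x})$ for $x\ge1$. Lemma \ref{L:int}(ii) now gives \eqref{Psibig}.
\end{proof}

\begin{lemma}\label{L:conv} Formula \eqref{Tasy} holds, and for $x\ge1$ and $d\ge1$,
\begin{equation}\label{mob} \sum_{\substack{r>x\\(r,d)=1}}\frac{\mu(r)}{\phi(r)^2}\ll\frac{\tau(d)}x e^{-c\sqrt{\log x}}. \end{equation}
\end{lemma}

\begin{proof} The function $\mu(q)^2(q/\phi(q))^3$ equals $1*h$, where $h$ is multiplicative, $h(p)\ll1/p$, $h(p^2)\ll1$, and $h(p^j)=0$ for $j\ge3$. Thus $\sum|h(n)|n^{-1/2-\epsilon}$ converges, and the sum of the function up to $x$ is $\A x+O(x^{1/2+\epsilon})$.

Similarly $\mu(r)(r/\phi(r))^2\mathbf 1_{(r,d)=1}$ equals $\mu*h$, where now $h(p^j)=1$ for $p\mid d$ and $h(p^j)=1-a_p$ for $p\nmid d$. Here $\sum|h(n)|n^{-1/2}\ll\tau(d)$. By the prime number theorem the sum of this function up to $x$ is $O(\tau(d)xe^{-c\sqrt{\log x}})$. Both claims follow by partial summation.
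\end{proof}

\begin{lemma}\label{L:vin} Let $N\ge3$, $\LL=\log N$ and $E(U)=\exp(-c(\log U)^3/\LL^2)$, with $c$ a sufficiently small constant. If $1\le U\le V\le X\le2N$ and $\mathcal I\subset[U,V]$ is an interval, then
\[ \sum_{n\in\mathcal I}\frac1n\psi\Big(\frac Xn\Big)\ll\LL^2E(U)+\frac VX. \]
\end{lemma}

\begin{proof} We may assume that $E(M)\ge M^{-1/30}$ for $1\le M\le2N$. Let $1\le M\le X\le Y\le2N^2$, and let $\mathcal J\subset[M,2M]$ be an interval. The exponent pair $(\frac1{30},\frac{26}{30})$ (see \cite[Chapter 3]{GK}) and Vinogradov's estimate \cite[Theorem 8.25]{IK} give, respectively,
\[ \sum_{n\in\mathcal J}e\Big(\frac Yn\Big)\ll\begin{cases}M^{29/30}+M^2/Y&\text{if }Y\le M^5,\\ M\exp\big(-c(\log M)^3/(\log Y)^2\big)&\text{if }Y>M^5.\end{cases} \]
By the inequalities of Koksma and of Erd\H os and Tur\'an,
\[ \sum_{n\in\mathcal J}\psi\Big(\frac Xn\Big)\ll\frac MN+\sum_{j\le N}\frac1j\bigg|\sum_{n\in\mathcal J}e\Big(\frac{jX}n\Big)\bigg|\ll M\LL E(M)+\frac{M^2}X. \]
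Now sum by parts and add over $M=2^iU\le V$.
\end{proof}

\section{Starting the proofs}

From now on $z=N/y^2$. The tail depends only on $\lfloor y\rfloor$, so we can smooth the cutoff at no cost. Let $\xi_1,\xi_2,\xi_3$ be independent random variables with a fixed smooth density compactly supported in $(0,1)$, and let a bar denote the mean value. Put $y_j=\lfloor y\rfloor+\xi_j$ for $j=1,2$. Put $N_1=\lfloor N\rfloor+\xi_3$ if $m=0$, and $N_1=N$ if $m\ge1$. Define
\[ \omega(u)=\frac{\overline{y_1^{\,u-1}}}{1-u},\qquad\Omega(w)=G_m(w)\overline{N_1^{\,w}}. \]
Perron's formula shows that, for positive integers $q$ and $k$,
\begin{equation}\label{perron}
\frac1{2\pi i}\int_{(\sigma)}q^{1-u}\omega(u)\,du=\begin{cases}\mathbf 1_{q>y}&\text{if }\sigma<1,\\-\mathbf 1_{q\le y}&\text{if }\sigma>1,\end{cases}
\end{equation}
and $\frac1{2\pi i}\int_{(4)}k^{-w}\Omega(w)\,dw=(1-k/N)^m\mathbf 1_{k\le N}$.

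The following estimates hold in fixed vertical strips, away from the poles. Since $\log(y_j/y)\ll1/y$ and $\log(N_1/N)\ll1/N$, we have for $0\le\delta\le1$
\begin{equation}\label{unsmooth}
\omega(u)=\frac{y^{u-1}}{1-u}\bigg(1+O\Big(\frac{\br u^\delta}{y^\delta}\Big)\bigg),\qquad\Omega(w)=G_m(w)N^w\bigg(1+O\Big(\frac{\br w^\delta}{N^\delta}\Big)\bigg).
\end{equation}
Integration by parts gives $\omega(u)\ll_Ky^{\re u-1}\br u^{-1}(1+|u|/y)^{-K}$ for every $K\ge0$. The analogous bound holds for $\Omega$ when $m=0$, while $\Omega(w)\ll N^{\re w}\br w^{-2}$ when $m\ge1$. In all cases
\begin{equation}\label{kernel}
\omega(u)\ll y^{\re u-1+2\eta}\br u^{-1-2\eta},\qquad\Omega(w)\ll N^{\re w+2\eta}\br w^{-1-2\eta}.
\end{equation}

By \eqref{perron} and Cauchy's theorem,
\begin{equation}\label{tailint} \St(k)=\frac1{2\pi i}\int_{(\sigma_1)}D_u(k)\omega(u)\,du\qquad(\Theta-1<\sigma_1<1). \end{equation}
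Take $\sigma_1$ and $\sigma_2=\sigma_1+\eta$ in this interval, and let
\[ I(\sigma)=\frac1{(2\pi i)^3}\int_{(\sigma_1)}\int_{(\sigma_2)}\int_{(\sigma)}\mathcal Z(u,v,w)\Omega(w)\omega(v)\omega(u)\,dw\,dv\,du. \]
Then $S_m(N,y)=I(4)$ exactly.

For fixed $u,v$ we will use \eqref{Z} to move $w$ to a line $\re w=\sigma$ with $(\sigma_1,\sigma_2,\sigma)\in\mathcal R$. We will always have either $\sigma\ge\frac12$, or $\sigma=-\eta$ and $m\ge1$, so Lemma \ref{L:zeta}(i) justifies the shift. The possible poles are $w=1$, $1-u$, $1-v$, $1-u-v$ and $0$. In each application their real parts differ from each other and from $\sigma$. They are therefore simple, and each residue is absolutely integrable by the rapid decay of $\omega$. When $\sigma\ge\frac12$, Lemmas \ref{L:zeta}(iv) and \ref{L:int}(i) and \eqref{kernel} give
\begin{equation}\label{rem} I(\sigma)\ll N^\sigma y^{\sigma_1+\sigma_2-2}(Ny)^{4\eta}. \end{equation}

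\medskip\noindent{\it The pole $w=1$.} This contributes
\begin{equation}\label{I1}
I_1=\frac{\Omega(1)}{(2\pi i)^2}\int_{(\sigma_1)}\int_{(\sigma_2)}\zeta(1+u+v)H(u,v,1)\omega(v)\omega(u)\,dv\,du.
\end{equation}
If $\sigma_1>0$, then $I_1=\Omega(1)\T(y)$ by \eqref{diag} and \eqref{perron}. Here $\Omega(1)=N/(m+1)$ for $m\ge1$, and $\Omega(1)=N+O(1)$ for $m=0$.

\medskip\noindent{\it The poles $w=1-u$ and $w=1-v$.} Let
\[ I_2(\alpha,\nu)=\frac1{(2\pi i)^2}\int_{(\alpha)}\int_{(\nu)}\frac{\zeta(w)\zeta(s)}{\zeta(2-w)}H(1-w,s-w,w)\Omega(w)\omega(1-w)\omega(s-w)\,ds\,dw. \]
At $w=1-u$ the factors $\zeta(w+u+v)$ and $\zeta(1+v)$ in \eqref{Z} cancel. In the variables $w=1-u$ and $s=w+v$, this pole contributes $I_2(1-\sigma_1,1+\eta)$. By symmetry the other contributes $I_2(1-\sigma_2,1-\eta)$. In the convex region
\[ 0<\alpha<2-\Theta,\qquad\nu>\tfrac12,\qquad-\tfrac12<\nu-\alpha<1, \]
the only singularity of the integrand is the pole $s=1$. Hence $I_2(\alpha,\nu)$ takes one value $I_2^+$ in this region for $\nu>1$, and one value $I_2^-$ for $\nu<1$. Since $\omega(1-w)=\overline{y_1^{-w}}/w$, formula \eqref{special} shows that $I_2^+-I_2^-=\overline\Phi$, where $\overline\Phi$ is the mean of $\Phi_m(N_1/(y_1y_2))$. The two poles together thus contribute
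\begin{equation}\label{I2sum} I_2^++I_2^-=2I_2^-+\overline\Phi=2I_2^+-\overline\Phi. \end{equation}

We have $\zeta(w)\Omega(w)\omega(1-w)/\zeta(2-w)\ll(N/y)^\alpha\br w^{-5/4}$. Applying Lemma \ref{L:int}(i) in the variables $w$ and $s-w$, we get for $\nu\ne1$
\begin{equation}\label{I2bound} I_2(\alpha,\nu)\ll z^\alpha y^{\nu-1+2\eta}. \end{equation}
The same argument gives \eqref{I2bound} for $(\alpha,\nu)=(-\eta,\frac12+\eta)$. By Lemma \ref{L:Phi},
\begin{equation}\label{Phibar} \overline\Phi=\Phi_m(z)+O\Big(\frac{z^\alpha}{\min(y,N)}\Big)\qquad(0<\alpha<2-\Theta). \end{equation}

\medskip\noindent{\it The pole $w=1-u-v$.} This contributes
\[ I_3=\frac1{(2\pi i)^2}\int_{(\sigma_1)}\int_{(\sigma_2)}F(u,v)\Omega(1-u-v)\omega(v)\omega(u)\,dv\,du. \]
Suppose that $\sigma_1=\eta$ or that $\sigma_2<0$. Then $F(u,v)\ll(\br u\br v\br{u+v})^{2\eta}$. We replace the three kernels one at a time by their main terms in \eqref{unsmooth}, using $\delta=1-7\eta$ for the kernel being replaced and $\delta=0$ to bound the others. Lemma \ref{L:int}(ii) applies to each error, with the exponents $5\eta$, $1-2\eta$, $1-2\eta$ in some order. By Lemma \ref{L:Psi} we obtain, for $\sigma_1=\eta$,
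\begin{equation}\label{I3}
I_3=z\Psi_m\Big(\frac yN\Big)+O\Big(z\Big(\frac yN\Big)^{\sigma_1+\sigma_2}\min(y,N)^{-1+7\eta}\Big).
\end{equation}
For $\sigma_2<0$ the same formula holds with $\Psi_m^*$ in place of $\Psi_m$.

\section{Proof of Theorem \ref{T1}}

Take $(\sigma_1,\sigma_2,\sigma)=(\eta,2\eta,\frac12)$. We cross all four poles of $\mathcal Z$. By \eqref{rem} we have $I(\frac12)\ll N^{1/2}y^{-2}(Ny)^{O(\eta)}$, and $I_1=N\T(y)/(m+1)+O(y^{-2})$.

If $y\ge\sqrt N$, the error in \eqref{I3} is $\ll N^{1/2}y^{-2}(Ny)^{O(\eta)}$. If $y<\sqrt N$, we instead move both lines in $I_3$ to $\frac12-\eta$ and estimate as in \eqref{major}. Then $I_3$ and $z\Psi_m(y/N)$ are both
\[ \ll z(y/N)^{1-2\eta}\le N^{\frac12+2\eta}y^{-2}. \]
In either case,
\begin{equation}\label{pre}
S_m(N,y)=\frac{N\T(y)}{m+1}+I_2^++I_2^-+z\Psi_m\Big(\frac yN\Big)+O\Big(\frac{\sqrt N}{y^2}(Ny)^{O(\eta)}\Big).
\end{equation}
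Now apply \eqref{I2bound} and \eqref{Phibar} with $\nu=\frac12+\eta$, taking $\alpha=\eta$ if $z\ge1$ and $\alpha=1-\eta$ if $z<1$. By \eqref{I2sum},
\[ I_2^++I_2^-=\Phi_m(z)+O\big(\min(1,z)(y^{-\frac12}+N^{-1})(Ny)^{O(\eta)}\big). \]
Since $\min(1,z)/N\le y^{-2}$, Theorem \ref{T1} follows.

The first error term in \eqref{main} arose only in the last step, and it can be avoided by evaluating $I_2^+$ as a sum over $q$. With $r_q$ as in \eqref{rq}, let
\[ \Xi_m(N,y)=\sum_{q>y}\frac{\mu(q)^2}{\phi(q)^2}\cdot\frac1{2\pi i}\int_{(\frac12)}\zeta(w)r_q(w)G_m(w)\Big(\frac Ny\Big)^w\frac{dw}w. \]

\begin{theorem}\label{T5} For $m\ge0$ and $1\le y\le N$,
\[ S_m(N,y)=\frac{N\T(y)}{m+1}+2\,\Xi_m(N,y)-\Phi_m\Big(\frac N{y^2}\Big)+\frac N{y^2}\Psi_m\Big(\frac yN\Big)+O\Big(\frac{N^{\frac12+\epsilon}}{y^2}\Big). \]
\end{theorem}

\begin{proof} We use \eqref{pre} and the last expression in \eqref{I2sum}. By \eqref{Phibar} with $\alpha=\frac12$ we have $\overline\Phi=\Phi_m(z)+O(N^{1/2}y^{-2})$. By \eqref{side} and \eqref{perron},
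\[ I_2^+=I_2(\tfrac12,\tfrac54)=\sum_{q>y}\frac{\mu(q)^2}{\phi(q)^2}\cdot\frac1{2\pi i}\int_{(\frac12)}\zeta(w)r_q(w)\Omega(w)\omega(1-w)\,dw. \]
On this line $r_q(w)\ll q^{1/2}$, and $\sum_{q>y}q^{1/2}\phi(q)^{-2}\ll y^{-1/2}$. Hence \eqref{unsmooth} with $\delta=1-\eta$ and Lemma \ref{L:int}(i) give $I_2^+=\Xi_m(N,y)+O(N^{1/2}y^{-2+\eta})$.
\end{proof}

We can now prove all of Corollary \ref{C1} except the lower bound in \eqref{order}. By \eqref{Tasy} we have $\T(y)\asymp y^{-2}$. Thus \eqref{simple}, and with it the upper bound in \eqref{order}, follows from Theorem \ref{T1}, \eqref{Phismall} and \eqref{Psismall}; this holds for all $N\ge1$. For $y\ge N$, Theorem \ref{T1} and \eqref{Tasy} give
\begin{equation}\label{Theta1} S_m(N,y)=z\Psi_m^*(y/N)+\Phi_m(z)+O(N^{\frac12}y^{-2+\epsilon}). \end{equation}
With \eqref{Phismall} and \eqref{Psibig} this proves \eqref{upper} for $N\le y\le N^2$. For larger $y$ we use \eqref{sing} to write
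\begin{equation}\label{lambda}
\St(k)=\sum_{d\mid k}\lambda_d,\qquad\lambda_d=\frac{\mu(d)^2d}{\phi(d)^2}\sum_{\substack{r>y/d\\(r,d)=1}}\frac{\mu(r)}{\phi(r)^2}.
\end{equation}
If $k\le N<\sqrt y$, then \eqref{mob} and $(d/\phi(d))^2\ll\tau(d)$ give $\St(k)\ll\tau(k)^3y^{-1}e^{-c\sqrt{\log y}}$. Since $\sum_{k\le N}\tau(k)^6\ll N(\log2N)^{63}$, we again obtain \eqref{upper}. In particular
\begin{equation}\label{uniform} S_0(N,y)\ll N/y^2\qquad\text{for all }N,y\ge1. \end{equation}

\section{Proof of Theorem \ref{T2}}

Here $m\ge1$, $N_1=N$ and $z\ge1$. Take $(\sigma_1,\sigma_2,\sigma)=(\frac12+2\eta,\frac12+3\eta,-\eta)$. We cross the poles $w=1$, $1-u$, $1-v$ and $0$, but not $w=1-u-v$. On the new line $\zeta(w)\Omega(w)\ll\br w^{-5/4}$. Lemma \ref{L:int}(i), applied to the other three zeta-functions in the numerator of \eqref{Z}, shows that $I(-\eta)$ and the contribution of $w=0$ are both $\ll y^{-1+O(\eta)}$. Hence
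\begin{equation}\label{T2a} S_m(N,y)=\frac{N\T(y)}{m+1}+\overline\Phi+2I_2^-+O(y^{-1+O(\eta)}). \end{equation}

We write
\[ I_2^-=I_2(\eta,\tfrac12+\eta)=\frac1{2\pi i}\int_{(\eta)}Y(w)N^w\frac{dw}{w^2},\qquad Y(w)=\zeta(w)\,wG_m(w)\,\overline{y_1^{-w}}\,V(w), \]
where
\[ V(w)=\frac1{2\pi i}\int_{(\frac12+\eta)}\frac{\zeta(s)}{\zeta(2-w)}H(1-w,s-w,w)\omega(s-w)\,ds. \]
The function $Y$ is holomorphic for $|\re w|\le\eta$. By \eqref{kernel} it is $\ll y^{-1/2+O(\eta)}$ on the disc $|w|\le\eta$, and Cauchy's inequality gives the same bound for $Y'(0)$. We move the line to $\re w=-\eta$, where \eqref{I2bound} applies, and find
\[ 2I_2^-=-V(0)\log N+O(y^{-\frac12+O(\eta)}). \]

By \eqref{side}, the function multiplying $\omega(s)$ in $V(0)$ is the continuation of
\[ \sum_q\frac{\mu(q)^2}{\phi(q)}q^{1-s}=\zeta(s)\prod_p(1-p^{-s})\Big(1+\frac{p^{1-s}}{p-1}\Big). \]
Near $s=1$ this is $\frac1{s-1}+\gamma+\sum_p\frac{\log p}{p(p-1)}+O(|s-1|)$. Moving to $\re s=2$ across the double pole at $s=1$, and using \eqref{perron}, we get
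\[ -V(0)=\overline{R(y_1)}=R(y)-\ell,\qquad\text{where}\quad\ell=\overline{\log(y_1/y)}\ll1/y. \]
On the other hand \eqref{Phider} gives $\overline\Phi=\Phi_m(z)+\ell\log z+O(1/y)$. The two terms containing $\ell$ add up to $-2\ell\log y\ll y^{-1}\log y$. Theorem \ref{T2} now follows from \eqref{T2a}.

\section{Proof of Theorem \ref{T3}}

We may assume that $N$ is large. With $\lambda_d$ as in \eqref{lambda}, let $b(n)=\sum_{[d,d']=n}\lambda_d\lambda_{d'}$, so that $\St(k)^2=\sum_{n\mid k}b(n)$. Since $\sum_{r>x}\phi(r)^{-2}\ll\min(1,1/x)$, we have
\begin{equation}\label{lbound} \lambda_d\ll\frac{\mu(d)^2d^2}{\phi(d)^2\max(d,y)}, \end{equation}
and hence
\begin{equation}\label{bbound} b(n)\ll\mu(n)^2\prod_{p\mid n}\Big(\frac{2p}{(p-1)^2}+\frac{p^2}{(p-1)^4}\Big)\ll\frac{\tau(n)}n(\log2n)^{\frac14}. \end{equation}
The mean value of $\St(k)^2$ is therefore $\sum b(n)/n$, and by Theorem \ref{T1} it equals $\T(y)$. Thus
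\[ \Delta(x):=x\T(y)-S_0(x,y)=\sum_{n=1}^\infty b(n)\Big\{\frac xn\Big\}. \]

\begin{lemma}\label{L:saw} For $N\le x\le2N$, $1\le Z\le N$ and $W\ge1$,
\[ \sum_{n\le N/W}b(n)\psi\Big(\frac xn\Big)\ll\min\Big(\frac Zy,\log2Z\Big)^2+\LL^3E(Z^{\frac14})+\frac\LL W, \]
where $E$ is as in Lemma \ref{L:vin}.
\end{lemma}

\begin{proof} By \eqref{lbound} the pairs $d,d'\le Z$ contribute at most a multiple of the first term. The other pairs satisfy either $d>Z$, $d\ge d'$ or $d'>Z$, $d'>d$. The two cases are treated in the same way, and we take the first. Write $d=gd_1$ and $d'=gd_2$, with $g,d_1,d_2$ squarefree and pairwise coprime, so that $n=gd_1d_2$. The terms with $g>Z^{1/2}$ contribute
\[ \ll\sum_{g>Z^{1/2}}\frac{g^2}{\phi(g)^4}\bigg(\sum_{d\le N}\frac d{\phi(d)^2}\bigg)^2\ll\LL^2Z^{-\frac12}. \]

In the remaining terms $d_1>Z^{1/2}$. We insert the definition of $\lambda_{gd_1}$, fix $g,d_2,r$, and put $Q=gd_2r$. All the size conditions on $d_1$ then define an interval $\mathcal I\subset(Z^{1/2},N/(Wgd_2)]$. These terms contribute
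\begin{equation}\label{outer}
\ll\sum_{g,r}\sum_{d_2\le N}\frac{\mu(gd_2)^2\mu(r)^2g^2d_2}{\phi(g)^4\phi(d_2)^2\phi(r)^2}\Bigg|\sum_{\substack{d_1\in\mathcal I\\(d_1,Q)=1}}\frac{\mu(d_1)^2d_1}{\phi(d_1)^2}\psi\Big(\frac x{gd_1d_2}\Big)\Bigg|.
\end{equation}
Write $\mu(n)^2(n/\phi(n))^2\mathbf 1_{(n,Q)=1}=\sum_{l\mid n}h(l)$. For $p\mid Q$ we have $h(p)=-1$ and $h(p^j)=0$ for $j\ge2$. For $p\nmid Q$ we have $h(p)\ll1/p$, $h(p^2)\ll1$ and $h(p^j)=0$ for $j\ge3$. Therefore
\[ \sum_l|h(l)|l^{-\frac34}\ll\Pi(Q):=\prod_{p\mid Q}(1+p^{-\frac34}). \]
The inner sum in \eqref{outer} equals
\[ \sum_l\frac{h(l)}l\sum_{n:\ ln\in\mathcal I}\frac1n\psi\Big(\frac{X_l}n\Big),\qquad X_l=\frac x{gd_2l}. \]
The terms $l>Z^{1/4}$ are trivially $\ll\Pi(Q)\LL Z^{-1/16}$. For $l\le Z^{1/4}$ the variable $n$ runs over an interval in $[Z^{1/4},X_l/W]$, and Lemma \ref{L:vin} applies. So the inner sum is $\ll\Pi(Q)(\LL^2E(Z^{1/4})+1/W)$. Finally $\Pi(Q)\le\Pi(g)\Pi(d_2)\Pi(r)$. With these factors the sums over $g$ and $r$ in \eqref{outer} converge, and the sum over $d_2$ is $O(\LL)$.
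\end{proof}

To obtain the first bound in Theorem \ref{T3} we compare $S_0$ with $S_1$. The sum $\sum_{j\le t}(1-j/t)$ is $\frac t2-\frac12+O(1/t)$ for $t\ge1$ and is empty for $t<1$. Using this with $t=N/n$ we find
\[ -\Delta(N)=S_1(N,y)-\frac{N\T(y)}2-\sum_{n\le N}b(n)\psi\Big(\frac Nn\Big)+O\bigg(\sum_n|b(n)|\min\Big(\frac nN,\frac Nn\Big)\bigg). \]
The last term is $O(\LL^{5/4})$ by \eqref{bbound}. By Theorem \ref{T2} and \eqref{Phibig}, the first two terms together are $\Phi_0(z)+O(\LL)$. Lemma \ref{L:saw}, with $W=1$ and $\log Z$ a large constant multiple of $\LL^{2/3}(\log\LL)^{1/3}$, shows that the remaining sum is $O(\LL^{4/3}(\log\LL)^{2/3})$.

For the second bound put $Z=y^{1/2}$, $W=y^{1/10}$ and $\delta=y^{-1/5}$, and let $N\le x\le N(1+\delta)$. By Lemma \ref{L:saw}, the terms $n\le N/W$ contribute $O(\LL^3E(y^{1/8}))$ to $\Delta(x)-\Delta(N)$. By \eqref{bbound} and Dirichlet's formula for $\sum_{n\le t}\tau(n)$, with its error $O(\sqrt t)$, the other terms contribute at most
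\[ \delta N\sum_{n>N/W}\frac{|b(n)|}n+\sum_{j\le2W}\ \sum_{N/j<n\le x/j}|b(n)|\ll\LL^{\frac54}\big(\delta W+W^{\frac32}N^{-\frac12}\big)\ll\LL^{\frac54}y^{-\frac1{10}}. \]
Hence $\Delta(x)=\Delta(N)+O(\LL^3E(y^{1/8}))$. On the other hand $\int_0^xS_0(t,y)\,dt=xS_1(x,y)$. So Theorem \ref{T2}, the bound $R(y)\ll y^{-1/2}$ and \eqref{Phider} give
\begin{align*}
-\frac1{\delta N}\int_N^{N(1+\delta)}\Delta(x)\,dx&=\frac1{\delta N}\int_N^{N(1+\delta)}\Phi_0\Big(\frac x{y^2}\Big)dx+O(\delta^{-1}\LL y^{-\frac25})\\
&=\Phi_0(z)+O(\LL y^{-\frac15}).
\end{align*}
Thus $-\Delta(N)=\Phi_0(z)+O(\LL^3E(y^{1/8}))$, which completes the proof.

\section{Proof of Theorem \ref{T4}}

\noindent{\it The asymptotic formula and the upper bound.} If $\Theta=1$, these follow from \eqref{Theta1} and \eqref{uniform}. Suppose then that $\theta=1-\Theta$ lies in $(0,\frac12]$, and put $\mathcal E=N^{1/2}y^{-2}(N/y)^{2\theta}$. Take
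\[ (\sigma_1,\sigma_2,\sigma)=\big(-\theta+2\eta,\ -\theta+3\eta,\ \tfrac12+2\theta-4\eta\big), \]
which lies in $\mathcal R$. By \eqref{rem} we have $I(\sigma)\ll\mathcal Ey^{O(\eta)}$. We cross the poles $w=1-u$, $1-v$ and $1-u-v$.

The pole $w=1$ is crossed only if $\theta\le\frac14$. In that case we move both lines in \eqref{I1} to $-\frac14+\eta$, meeting no pole. Lemma \ref{L:int}(i) then gives
\[ I_1\ll Ny^{-\frac52+O(\eta)}=N^{\frac12}y^{-2}(N/y)^{\frac12}y^{O(\eta)}\ll\mathcal Ey^{O(\eta)}. \]

Next take $\alpha=1+\theta-2\eta$ and $\nu=\frac12+\theta-\eta$ in \eqref{I2bound}. This gives
\[ I_2^-\ll N^{\frac12}y^{-2}(N/y)^{\theta+\frac12}y^{O(\eta)}\ll\mathcal Ey^{O(\eta)}. \]
Since $z\le(N/y)^2$, the error in \eqref{Phibar} with the same $\alpha$ is $\ll\mathcal Ey^{O(\eta)}$. So is the error in \eqref{I3}, whose main term is now $z\Psi_m^*(y/N)$. This proves \eqref{large}.

By Lemmas \ref{L:Phi} and \ref{L:Psi}, and since $z\le(N/y)^2$, both main terms in \eqref{large} are $O(z(N/y)^{2\theta-\epsilon})$. The error term satisfies the same bound, because $N^{-1/2}y^\epsilon\le(y/N)^\epsilon$. This is the upper bound in \eqref{twosided}.

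\medskip\noindent{\it The lower bound.} Here $\Theta$ may have any value. Since $S_m(N,y)\ge2^{-m}S_0(N/2,y)$, we may assume that $m=0$. Fix a zero $\rho$ of $\zeta(s)$ whose real part $\beta$ satisfies $\beta\ge\max(\frac12,\Theta-\eta)$, and let
\[ \widehat f(w)=\frac{(w-1)^2\zeta(2-w)}{2-w-\rho}e^{w^2},\qquad f(t)=\frac1{2\pi i}\int_{(4)}\widehat f(w)t^{-w}\,dw. \]
The function $\widehat f$ is entire, vanishes at $w=1$, and decays rapidly in vertical strips. Hence $f(t)\ll_K(1+t)^{-K}$ for $t>0$ and every $K\ge0$. Let
\[ T=T_0(y/N)^\eta,\qquad M=N/T,\qquad U=\sum_{k=1}^\infty\St(k)f\Big(\frac kM\Big), \]
where $T_0$ is a large constant. Until $T_0$ is fixed, the implied constants do not depend on it. As $y\le N^A$, we have $M\ge\sqrt N$ for large $N$.

As in Lemma \ref{L:euler},
\[ \sum_k\frac{D_u(k)}{k^w}=\frac{\zeta(w)\zeta(w+u)}{\zeta(1+u)}H_1(u,w),\qquad H_1(u,w)=\prod_p(1+a_px_1-a_px_4)\frac{1-x_1}{1-x_4}, \]
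and $H_1$ is holomorphic and bounded for $\re(w+u),\re(1+u)\ge\frac12+\eta$. We express $U$ as a double integral, using \eqref{tailint} with $\sigma_1=\Theta-1+\eta$, and move $w$ to the line $\re w=\frac32-\Theta$. Since $\zeta(w)\widehat f(w)$ is entire, the only pole is $w=1-u$. Estimating the new integral by \eqref{kernel} and Lemma \ref{L:int}(i), we obtain
\begin{equation}\label{U}\begin{split}
U=\frac1{2\pi i}\int_{(\sigma_1)}\zeta(1-u)H_1(u,1-u)&\frac{u^2e^{(1-u)^2}}{1+u-\rho}M^{1-u}\omega(u)\,du\\
&+O\Big(\Big(\frac My\Big)^{2-\Theta}M^{-\frac12}y^{3\eta}\Big).
\end{split}\end{equation}

The Euler factors of $H_1(u,1-u)$ are
\[ \Big(1+\frac{a_p}p-\frac{a_p}{p^{1+u}}\Big)\frac{1-p^{-1}}{1-p^{-1-u}}. \]
For $\re u\ge-\frac34$ they are $1+O(p^{-5/4})$, so the product is holomorphic and bounded there. For $\re u\ge-\frac12$ they do not vanish, because
\[ |p^{-1-u}|\le2^{-\frac12}<\frac34\le1-\frac1p+\frac1{p^2}=\frac1{a_p}+\frac1p. \]
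We now move the line in \eqref{U} to $\re u=-\frac34$, where the integral is $O((M/y)^{7/4})$. The only pole is $u=\rho-1$. Since $\zeta(2-\rho)\ne0$, its residue is a non-zero constant times $M^{2-\rho}\omega(\rho-1)$. By \eqref{unsmooth} this has modulus $\asymp(M/y)^{2-\beta}$ for large $y$. Relative to the residue, the new integral is $O(T_0^{-1/4})$ and the error in \eqref{U} is $O(y^{4\eta}N^{-1/4})=o(1)$.

By \eqref{uniform} and Cauchy's inequality, $\sum_{k\le x}|\St(k)|\ll x/y$ for all $x\ge1$. Taking $K=2+1/\eta$, we see that the terms $k>N$ contribute to $U$ at most
\[ O(T^{-K}N/y)=O\big((M/y)^2\big)=O\big(T_0^{-\frac12}(M/y)^{2-\beta}\big). \]
We now fix $T_0$ large enough. For large $N$ it follows that
\[ \Big(\frac My\Big)^{4-2\beta}\ll\bigg|\sum_{k\le N}\St(k)f\Big(\frac kM\Big)\bigg|^2\ll M\,S_0(N,y). \]
Therefore
\[ S_0(N,y)\gg\frac N{y^2}\Big(\frac Ny\Big)^{2-2\beta}T^{2\beta-3}\gg\frac N{y^2}\Big(\frac Ny\Big)^{2-2\Theta+4\eta}, \]
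and Theorem \ref{T4} is proved.

\section{Completion of the proof of Corollary \ref{C1}}

Only the lower bound in \eqref{order} remains. Fix a small $\delta>0$, and note that $S_0(N,y)$ is nondecreasing in $N$.

If $\delta N\le y\le N$, then \eqref{twosided} gives $S_0(N,y)\ge S_0(y,y)\gg1/y\ge\delta N/y^2$.

If $y<\delta N$ and $N/y^2\notin(\delta,1/\delta)$, then \eqref{simple} gives $S_0(N,y)\ge\frac12N\T(y)$, provided $\delta$ is small enough.

Finally, if $N/y^2\in(\delta,1/\delta)$, put $N'=\delta y^2$, so that $\delta^2N<N'<N$. For large $N$ the previous case applies to $N'$, and
\[ S_0(N,y)\ge S_0(N',y)\ge\tfrac12\delta^2N\T(y)\gg N/y^2. \]

\end{document}
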